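# A short proof of well-posedness and analytic smoothing for the periodic Muskat problem with surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** B.-V. Matioc proved that the periodic two-phase Muskat problem with surface tension and arbitrary viscosities generates a semiflow on $H^r$ for $2<r<3$, that bounded solutions are global, and that solutions become real-analytic in space and time. We give a short proof of this theorem from textbook tools. The only singular integral whose boundedness we use is the Hilbert transform. We need no localization, paradifferential calculus or abstract theory of quasilinear parabolic equations. The proof works for $3/2<r<3$.

## 1. Introduction

### The problem

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let a prime denote $\partial_x$. For real functions $f,\omega$ on $\mathbb T$, put $z(x)=x+if(x)$ and define real operators $\mathbb A(f)$, $\mathbb B(f)$ by

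$$
\mathbb B(f)\omega(x)+i\,\mathbb A(f)\omega(x)=\frac1{2\pi}\,\mathrm{PV}\!\int_{\mathbb T}z'(x)\cot\frac{z(x)-z(y)}2\;\omega(y)\,dy. \tag{1}
$$

The periodic Muskat problem is

$$
\partial_tf=\tfrac12\,\mathbb B(f)\omega,\qquad
(1+a\mathbb A(f))\,\omega=\frac{2k}{\mu_-+\mu_+}\big(\sigma\kappa(f)-\Theta f\big)',\qquad f(0)=f_0. \tag{P}
$$

Here $k,\mu_\pm,\sigma>0$ and $\Theta\in\mathbb R$ are constants, $a=\frac{\mu_--\mu_+}{\mu_-+\mu_+}\in(-1,1)$, and $\kappa(f)=f''(1+f'^2)^{-3/2}$. This is exactly system (1.1) of [M], because

$$
\cot\frac{\xi+i\eta}2=\frac{\alpha(1-\beta^2)-i\beta(1+\alpha^2)}{\alpha^2+\beta^2},\qquad \alpha=\tan\frac\xi2,\quad\beta=\tanh\frac\eta2 .
$$

We show in Lemma 2 that $f$ determines $\omega\in L^2$ uniquely and that $\omega$ has mean zero. As in [M], we therefore call $f$ the solution.

**Theorem.** *Let $3/2<r<3$.*

**(i)** *For every $f_0\in H^r(\mathbb T)$, problem (P) has a unique maximal solution*

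$$
f=f(\cdot\,;f_0)\in C([0,T_+);H^r)\cap C((0,T_+);H^3)\cap C^1((0,T_+);L^2), \tag{2}
$$

*where $T_+=T_+(f_0)\in(0,\infty]$. The map $(t,f_0)\mapsto f(t;f_0)$ is a semiflow on $H^r$: its domain is open in $[0,\infty)\times H^r$, it is continuous, and it has the semigroup property.*

**(ii)** *If $T_+<\infty$, then $\|f(t)\|_{H^\rho}\to\infty$ as $t\uparrow T_+$, for every $\rho>3/2$. In particular, $T_+=\infty$ if $f$ is bounded in $H^r$ on $[0,T_+)\cap[0,T]$ for every $T>0$.*

**(iii)** *The function $(t,x)\mapsto f(t,x)$ is real-analytic on $(0,T_+)\times\mathbb R$.*

For $2<r<3$ this contains all of the main theorem [M, Theorem 1.1], with the same uniqueness class. The further results of [M], on stability and on the case $\sigma=0$, are not considered here.

### Previous results

Ambrose [A] proved well-posedness in $H^r$ for $r\ge6$. Matioc's proof for $2<r<3$ uses bounds for multilinear singular integrals of Calderón type, a localization argument showing that the frozen operator generates an analytic semigroup, and Amann's quasilinear theory. Later work lowered the regularity of the data.

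- H. Q. Nguyen [N] proved well-posedness in all subcritical $L^2$-based Sobolev spaces and in all dimensions, and noted that the result holds for periodic data. His proof rests on paralinearization and contraction estimates for the Dirichlet–Neumann operator.
- A.-V. and B.-V. Matioc [MM] proved well-posedness and $C^\infty$ smoothing in $W^s_p(\mathbb R)$ for $1+1/p<s<2$. They use multilinear singular integrals, localization and Amann's theory. Matioc and Walker [MW] treat star-shaped Hele-Shaw flows with similar tools.
- Chen, Hu and Q.-H. Nguyen [CHN] reached a logarithmic refinement of the Lipschitz class, using Schauder estimates for transmission problems.

Thus well-posedness for $3/2<r\le2$ is already known, and these papers cover geometries that we do not treat. Their well-posedness theorems do not assert analyticity.

### What is new

The contribution of this paper is the proof. It replaces each long part of [M] by a short argument (numbering as in the arXiv version).

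| In [M] | Here |
|---|---|
| Singular integral estimates (Lemmas 3.1, 3.2, A.1) | The kernel in (1) is the Hilbert kernel plus a function in $H^{r-3/2}(\mathbb T^2)$ that depends analytically on $f$. This follows from a geometric sum. |
| Three resolvent estimates (Theorems 3.3, 3.5, 3.6) | One $L^2$ inequality. |
| Localization and the generator property (Theorems 4.2, 4.3) | One Gårding inequality, with commutators handled by compactness. |
| Amann's theory | The inverse function theorem. |
| $H^{-1}$ estimates for uniqueness in the class (2) | Restart at time $\varepsilon$ and let $\varepsilon\to0$. |

Several ingredients are borrowed.

- Subtracting the Hilbert transform from (1) is standard; see [HLS, A]. The analytic dependence of Cauchy integrals on the contour is known in Hölder spaces [LP].
- Lemma 2 is a complex form of the Rellich identity argument of [V] and [M, Theorem 3.3].
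- Short-time existence by the inverse function theorem is familiar from geometric flows [H, MaM].
- Analyticity is obtained, as in [M], by Angenent's parameter trick [An].

No result from these papers is used below.

### Notation and standard tools

Throughout,

$$3/2<r<3,\qquad s:=r-3/2>0 .$$

Let $\langle n\rangle=\max(1,|n|)$. Let $\Lambda$ and $\mathcal H$ be the Fourier multipliers with symbols $\langle n\rangle$ and $-i\operatorname{sgn}n$, so that $\mathcal H=\mathbb B(0)$ is the Hilbert transform. On $H^q=H^q(\mathbb T)$ we use

$$(u,v)_q=\sum_n\langle n\rangle^{2q}\,\hat u(n)\overline{\hat v(n)},\qquad \|u\|_q^2=(u,u)_q .$$

The same formula defines $(h,u)_{q+3/2}$ for $h\in H^q$ and $u\in H^{q+3}$, and $|(h,u)_{q+3/2}|\le\|h\|_q\|u\|_{q+3}$. "Analytic" means real-analytic.

We use the Plemelj formulas for smooth curves and densities, the Fredholm alternative, the method of continuity, and the analytic inverse and implicit function theorems in Banach spaces. We also use two standard facts about Sobolev spaces.

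**(S1)** Let $\rho>d/2$. Then $H^\rho(\mathbb T^d)\subset C(\mathbb T^d)$, and multiplication $H^\rho\times H^q\to H^q$ is bounded for $0\le q\le\rho$. If $\phi$ is holomorphic on an open set $O\subset\mathbb C$, then $v\mapsto\phi\circ v$ is analytic from $\{v\in H^\rho: v(\mathbb T^d)\subset O\}$ to $H^\rho$.

**(S2)** The space $L^2(0,T;H^{q+3})\cap H^1(0,T;H^q)$ embeds continuously in $C([0,T];H^{q+3/2})$. For $u$ in this space, $\|u\|_{q+3/2}^2$ is absolutely continuous in time, with derivative $2(\partial_tu,u)_{q+3/2}$.

## 2. The integral operators

Let $\mathcal K$ be the Banach space of compact operators $L^2\to H^s$.

**Lemma 1.** *The maps $f\mapsto\mathbb A(f)$ and $f\mapsto\mathbb B(f)-\mathcal H$ are analytic from $H^r$ to $\mathcal K$.*

*Proof.* For a complex function $w\in H^r$, consider the divided difference

$$\Delta w(x,y)=\frac{w(x)-w(y)}{e^{ix}-e^{iy}},\qquad \Delta w(x,x)=\frac{w'(x)}{ie^{ix}} .$$

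By the geometric sum, $\Delta(e^{inx})$ is, up to sign, a sum of $|n|$ distinct exponentials $e^{i(jx+ly)}$ with $j+l=n-1$ and $|j|,|l|\le|n|$. Different values of $n$ give different frequencies $(j,l)$. Hence

$$\|\Delta w\|_{H^{s+1}(\mathbb T^2)}^2\le C\sum_n|n|\,\langle n\rangle^{2s+2}|\hat w(n)|^2\le C\|w\|_r^2 .$$

Take $w=e^{iz}=e^{ix}e^{-f}$ and $Q=\Delta w$. The function $w$ is injective on $\mathbb T$ and $w'=iz'w$ never vanishes, so $Q$ has no zeros on $\mathbb T^2$. Since $s+1>1$, (S1) shows that $Q$ and $1/Q$ are analytic functions of $f\in H^r$ with values in $H^{s+1}(\mathbb T^2)$.

For $x\ne y$ we have

$$z'(x)\cot\frac{z(x)-z(y)}2=\frac{2w'(x)}{w(x)-w(y)}-iz'(x).$$

Subtracting the same identity for $f=0$ gives

$$z'(x)\cot\frac{z(x)-z(y)}2-\cot\frac{x-y}2=\frac{2\,\partial_xQ}{Q}+f'(x).$$

By (S1), the right side is an analytic function of $f$ with values in $H^s(\mathbb T^2)$. By Parseval's identity, a kernel $K\in H^s(\mathbb T^2)$ defines a Hilbert–Schmidt operator $L^2\to H^s$ of norm at most $C\|K\|_{H^s(\mathbb T^2)}$. Taking real and imaginary parts proves the lemma. ∎

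**Lemma 2.** *For $f\in H^r$, the operator $1+a\mathbb A(f)$ is invertible on $L^2$ and preserves mean values.*

*Proof.* Put $\gamma=(1+a\mathbb A(f))\omega$. We claim that

$$(1-a^2)\int_{\mathbb T}\frac{\omega^2}{1+f'^2}\,dx\le\int_{\mathbb T}\gamma^2\,dx,\qquad \int_{\mathbb T}\mathbb A(f)\omega\,dx=0. \tag{3}$$

Since $\mathbb A(f)$ is compact, the lemma follows from (3) and the Fredholm alternative. By Lemma 1 and density, it suffices to prove (3) for smooth $f$ and $\omega$.

Let $\omega_0$ be the mean of $\omega$ and let $Z=\mathbb B(f)\omega+i\mathbb A(f)\omega$. The function

$$W(\zeta)=\frac1{2\pi}\int_{\mathbb T}\cot\frac{\zeta-z(y)}2\,\omega(y)\,dy$$

is $2\pi$-periodic and holomorphic off the graph of $f$. It tends uniformly to $\mp i\omega_0$ as $\operatorname{Im}\zeta\to\pm\infty$. By the Plemelj formulas, its boundary values $W_\pm$ from above and below satisfy $z'W_\pm=Z\mp i\omega$. Cauchy's theorem, applied to $W$ and $W^2$ over one period on either side of the graph, gives

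$$\int_{\mathbb T}Z\,dx=0,\qquad\int_{\mathbb T}\frac{(Z\mp i\omega)^2}{z'}\,dx=-2\pi\omega_0^2 .$$

The first identity yields the second claim in (3). Next, with $\beta=a\mathbb B(f)\omega$,

$$(\beta+i\gamma)^2=(aZ+i\omega)^2=\frac{a^2+a}2(Z+i\omega)^2+\frac{a^2-a}2(Z-i\omega)^2-(1-a^2)\omega^2 .$$

Divide by $z'=1+if'$, integrate and take real parts:

$$\int_{\mathbb T}\Big(\frac{(\beta+f'\gamma)^2}{1+f'^2}-\gamma^2\Big)dx=-2\pi a^2\omega_0^2-(1-a^2)\int_{\mathbb T}\frac{\omega^2}{1+f'^2}\,dx .$$

This gives the first claim in (3). ∎

It follows that

$$M(f):=\mathbb B(f)(1+a\mathbb A(f))^{-1}=\mathcal H+R(f),$$

where

$$R(f)=\big(\mathbb B(f)-\mathcal H-a\mathcal H\mathbb A(f)\big)(1+a\mathbb A(f))^{-1}.$$

By Lemmas 1 and 2, $R:H^r\to\mathcal K$ is analytic.

Rescale time by the factor $k\sigma/(\mu_-+\mu_+)$ and put $\theta=\Theta/\sigma$. Problem (P) becomes

$$\partial_tf=F(f):=M(f)\big(\kappa(f)-\theta f\big)',\qquad f(0)=f_0. \tag{4}$$

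The map $F$ commutes with translations in $x$.

## 3. A Gårding inequality

In this section $q\in\{0,s\}$. The case $q=s$ is used for existence and the case $q=0$ for uniqueness. Put $b_f=(1+f'^2)^{-3/2}$. Expanding $\kappa(f)'$ gives

$$F(f)=P_3(f)[f''']+P_2(f)[(f'')^2]+P_1(f)[f'], \tag{5}$$

where

$$P_3(f)v=M(f)(b_fv),\qquad P_2(f)v=-3M(f)\Big(\frac{f'v}{(1+f'^2)^{5/2}}\Big),\qquad P_1(f)=-\theta M(f).$$

By (S1) with $\rho=r-1=s+\frac12$, each $P_j:H^r\to\mathcal L(H^q)$ is analytic.

We need one product estimate. Given $u,v$, let $U,V$ have Fourier coefficients $\langle n\rangle^q|\hat u(n)|$ and $\langle n\rangle^q|\hat v(n)|$. Since $\langle j+l\rangle\le2\langle j\rangle\langle l\rangle$ and $H^{1/4}\subset L^4$,

$$\|uv\|_q\le C\|UV\|_0\le C\|u\|_{q+1/4}\|v\|_{q+1/4}.$$

Now $q+\frac94$ is the midpoint of $q+\frac32$ and $q+3$, and $q+\frac32\le r$. Interpolation therefore gives

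$$\|f''u''\|_q\le C\big(\|f\|_r\|f\|_{q+3}\|u\|_r\|u\|_{q+3}\big)^{1/2}. \tag{6}$$

In particular, $F:H^{q+3}\to H^q$ is analytic.

**Lemma 3.** *Let $\mathcal C\subset H^r$ be compact. There are $c,C>0$ such that, for all $f\in\mathcal C\cap H^{q+3}$ and $u\in H^{q+3}$, with $m=1+\|f\|_{q+3}$,*

$$\|DF(f)u\|_q\le C\|u\|_{q+3}+Cm\|u\|_r, \tag{7}$$

$$(DF(f)u,u)_{q+3/2}\le-c\|u\|_{q+3}^2+Cm^2\|u\|_r^2. \tag{8}$$

*Proof.* Differentiating (5) gives $DF(f)u=P_3(f)[u''']+N$, where

$$N=2P_2(f)[f''u'']+P_1(f)[u']+(DP_3(f)u)[f''']+(DP_2(f)u)[(f'')^2]+(DP_1(f)u)[f'].$$

The maps $P_j$ and $DP_j$ are bounded on $\mathcal C$. By (6), the $H^q$ norm of the first term is at most $C(m\|u\|_r\|u\|_{q+3})^{1/2}$, and that of each other term is at most $Cm\|u\|_r$. Hence, for every $\varepsilon>0$,

$$\|N\|_q\le\varepsilon\|u\|_{q+3}+C_\varepsilon m\|u\|_r. \tag{9}$$

This proves (7).

For (8), consider the two error terms

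$$S_1(f)u=R(f)(b_fu'''),\qquad S_2(f)u=[\Lambda^q,b_f]\,u''' .$$

The operators $S_1(f):H^{q+3}\to H^q$ and $S_2(f):H^{q+3}\to L^2$ depend norm-continuously on $f\in H^r$, by (S1) and the continuity of $R$.

Both are compact. For $S_1$ this holds because $R(f)\in\mathcal K$. For $S_2$, note that $[\Lambda^q,e^{ijx}]$ is a shift of Fourier coefficients with weights $\langle n+j\rangle^q-\langle n\rangle^q=o(\langle n\rangle^q)$, so it is compact from $H^q$ to $L^2$. Approximating $b_f$ in $H^{s+1/2}$ by trigonometric polynomials shows that $[\Lambda^q,b_f]$ is compact too.

The norm of a compact operator restricted to the frequencies $|n|>n_0$ tends to zero as $n_0\to\infty$, uniformly over any norm-compact family of compact operators. On the frequencies $|n|\le n_0$ all Sobolev norms are equivalent. Therefore, uniformly for $f\in\mathcal C$,

$$\|S_1(f)u\|_q+\|S_2(f)u\|_0\le\varepsilon\|u\|_{q+3}+C_\varepsilon\|u\|_r. \tag{10}$$

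We have $DF(f)u=\mathcal H(b_fu''')+S_1(f)u+N$. Comparing Fourier coefficients,

$$(\mathcal H(b_fu'''),u)_{q+3/2}=-(b_fu''',u''')_q=-(b_f\Lambda^qu''',\Lambda^qu''')_0-(S_2(f)u,\Lambda^qu''')_0 .$$

There is a constant $b_*>0$ with $b_f\ge b_*$ for all $f\in\mathcal C$. Also $\|u'''\|_q^2\ge\|u\|_{q+3}^2-\|u\|_r^2$. Together with (9) and (10), this gives

$$(DF(f)u,u)_{q+3/2}\le-(b_*-2\varepsilon)\|u\|_{q+3}^2+b_*\|u\|_r^2+C_\varepsilon m\|u\|_r\|u\|_{q+3}.$$

Take $\varepsilon=b_*/4$ and apply Young's inequality. ∎

## 4. Local invertibility and uniqueness

For $0<T<\infty$, let

$$Y_T=L^2(0,T;H^s),\qquad E_T=L^2(0,T;H^{s+3})\cap H^1(0,T;H^s).$$

By (S2), $E_T\subset C([0,T];H^r)$. We call a solution of (4) in $E_T$ a *strong solution* on $[0,T]$.

**Lemma 4.** *The map*

$$\Psi_T:E_T\to Y_T\times H^r,\qquad\Psi_T(f)=\big(\partial_tf-F(f),\,f(0)\big),$$

*is analytic, and $D\Psi_T(f)$ is invertible at every $f\in E_T$. Hence $\Psi_T$ is a local analytic diffeomorphism at every point.*

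*Proof.* The maps $f\mapsto P_j\circ f$ are analytic from $C([0,T];H^r)$ to $C([0,T];\mathcal L(H^s))$, because the Cauchy estimates for $P_j$ hold uniformly near the compact set $f([0,T])$. The maps $f\mapsto f'$ and $f\mapsto f'''$ are bounded and linear from $E_T$ to $Y_T$. By (6), $(f,u)\mapsto f''u''$ is bounded and bilinear from $E_T\times E_T$ to $Y_T$. So (5) shows that $F:E_T\to Y_T$ is analytic, with derivative computed pointwise in $t$. Thus $\Psi_T$ is analytic.

Fix $f\in E_T$. For $\tau\in[0,1]$, put

$$L_\tau(t)=\tau DF(f(t))-(1-\tau)\Lambda^3 .$$

Apply Lemma 3 with $q=s$ and $\mathcal C=f([0,T])$. Since $(\Lambda^3u,u)_r=\|u\|_{s+3}^2$, the operators $L_\tau(t)$ satisfy (7) and (8) uniformly in $\tau$, with $m(t)=1+\|f(t)\|_{s+3}\in L^2(0,T)$.

For $u\in E_T$ and $h=\partial_tu-L_\tau u$, (S2) and (8) give

$$\frac d{dt}\|u\|_r^2+c\|u\|_{s+3}^2\le Cm^2\|u\|_r^2+C\|h\|_s^2 .$$

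Gronwall's inequality bounds $u$ in $L^\infty(0,T;H^r)\cap L^2(0,T;H^{s+3})$, and then (7) bounds $\partial_tu$ in $Y_T$. Thus

$$\|u\|_{E_T}\le C\big(\|\partial_tu-L_\tau u\|_{Y_T}+\|u(0)\|_r\big),$$

with $C$ independent of $\tau$.

For $\tau=0$, the map $u\mapsto(\partial_tu+\Lambda^3u,u(0))$ is onto $Y_T\times H^r$. Indeed, its range is closed by this estimate, and it contains all data with finitely many spatial Fourier modes. By the method of continuity, the map for $\tau=1$, which is $D\Psi_T(f)$, is invertible. ∎

**Lemma 5.** *Let $p=3/(3-r)>2$. Problem (4) has at most one solution in*

$$U_T=C([0,T];H^r)\cap L^p(0,T;H^3)\cap H^1(0,T;L^2).$$

*This space contains both $E_T$ and $C([0,T];H^3)\cap C^1([0,T];L^2)$.*

*Proof.* Interpolation gives

$$\|u\|_3\le\|u\|_{s+3}^{2/p}\|u\|_r^{1-2/p},\qquad\|u\|_r\le\|u\|_{3/2}^{2/p}\|u\|_3^{1-2/p}. \tag{11}$$

The first inequality shows that $E_T\subset U_T$. The other inclusion is clear.

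Let $f,g\in U_T$ be solutions. Put $u=f-g$ and $m=1+\|f\|_3+\|g\|_3\in L^p(0,T)$. For almost every $t$,

$$\partial_tu=\int_0^1DF(g+\tau u)\,u\,d\tau .$$

The functions $g(t)+\tau u(t)$ lie in a compact subset of $H^r$. Using (S2) and (8) with $q=0$, and then the second inequality in (11) with Young's inequality, we get

$$\frac12\frac d{dt}\|u\|_{3/2}^2\le-c\|u\|_3^2+Cm^2\|u\|_r^2\le C'm^p\|u\|_{3/2}^2 .$$

Since $u(0)=0$, Gronwall's inequality gives $u=0$. ∎

## 5. Proof of the Theorem

**Step 1. Existence and the semiflow.** Let $f_0\in H^r$. The function $v(t)=e^{-t\Lambda^3}f_0$ belongs to $E_1$. Write $\Psi_1(v)=(h,f_0)$. By Lemma 4, the range of $\Psi_1$ contains a neighbourhood of $(h,f_0)$. Since $h\mathbf 1_{(\delta,1)}\to h$ in $Y_1$ as $\delta\to0$, there is $\delta>0$ such that the range contains $(h\mathbf 1_{(\delta,1)},g_0)$ for all $g_0$ near $f_0$. Restricting a preimage to $[0,\delta]$, we conclude:

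$$\text{all data in an $H^r$-neighbourhood of $f_0$ have a strong solution on $[0,\delta]$.} \tag{12}$$

Strong solutions are unique by Lemma 5, and they can be concatenated. So there is a maximal solution $f(\cdot\,;f_0)$ on an interval $[0,T_+(f_0))$ that is strong on $[0,T]$ for every $T<T_+(f_0)$. Uniqueness gives the semigroup property.

Let $0<T<T_+(f_0)$. By Lemma 4, the local inverse of $\Psi_T$ at $f(\cdot\,;f_0)$ provides a strong solution $\Psi_T^{-1}(0,g_0)$ on $[0,T]$ for every $g_0$ near $f_0$. Hence $T_+(g_0)>T$, and $g_0\mapsto f(\cdot\,;g_0)\in C([0,T];H^r)$ is continuous near $f_0$. Thus the maximal strong solutions form a semiflow on $H^r$.

**Step 2. Analyticity.** Let $f=f(\cdot\,;f_0)$, and fix $0<T<T_+$ and $x_0\in\mathbb R$. Consider the problem

$$\partial_tu=\lambda F(u)+\nu u',\qquad u(0)=f_0 .$$

For $(\lambda,\nu)=(1,0)$ it is solved by $f$. By Lemma 4 and the implicit function theorem, it has a solution $u_{\lambda,\nu}\in E_T$ depending analytically on $(\lambda,\nu)$ near $(1,0)$.

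Because $F$ commutes with translations, the function $(t,x)\mapsto u_{\lambda,\nu}(t/\lambda,\,x-\nu t/\lambda)$ is a strong solution of (4) on $[0,\lambda T]$. By uniqueness it equals $f$, so

$$f(\lambda T,\,x_0+\nu T)=u_{\lambda,\nu}(T,x_0).$$

Evaluation at $(T,x_0)$ is a bounded linear functional on $E_T$, so the right side is analytic in $(\lambda,\nu)$. Hence $f$ is analytic near $(T,x_0)$. This proves (iii). In particular, $f$ is smooth on $(0,T_+)\times\mathbb T$, belongs to the class (2), and satisfies the equation at every $t\in(0,T_+)$.

**Step 3. Blow-up.** Suppose that $T_+<\infty$ and that $f(t_n)$ is bounded in $H^\rho$ for some $\rho>3/2$ and some sequence $t_n\uparrow T_+$. Choose $\tilde r$ with $3/2<\tilde r<\min(\rho,r)$. After passing to a subsequence, $f(t_n)$ converges in $H^{\tilde r}$.

Everything proved so far applies with $\tilde r$ in place of $r$, and $f$ is also a strong solution for the exponent $\tilde r$. By (12), for large $n$ the data $f(t_n)$ have strong solutions for this exponent on a common interval $[0,\delta]$. So $f$ extends beyond $T_+$ as a strong solution for $\tilde r$. By Step 2 the extension is smooth for $t>0$, so it is also a strong solution for $r$. This contradicts maximality and proves (ii).

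**Step 4. Uniqueness in the class (2).** Let

$$g\in C([0,T);H^r)\cap C((0,T);H^3)\cap C^1((0,T);L^2)$$

solve (4), and fix $0<t<\min(T,T_+(f_0))$. As $\varepsilon\downarrow0$, we have $g(\varepsilon)\to f_0$ in $H^r$. Hence, for small $\varepsilon$, we have $t+\varepsilon<T$ and, by Step 1, $t<T_+(g(\varepsilon))$.

Both $g(\varepsilon+\cdot)$ and $f(\cdot\,;g(\varepsilon))$ belong to $U_t$, so Lemma 5 gives

$$g(\varepsilon+t)=f(t;g(\varepsilon)).$$

Letting $\varepsilon\to0$ and using the continuity of the semiflow, we obtain $g(t)=f(t;f_0)$.

Finally, $T\le T_+(f_0)$. Otherwise $f=g$ would be bounded in $H^r$ up to the finite time $T_+(f_0)$, contrary to Step 3. So every solution in this class is a restriction of $f(\cdot\,;f_0)$. This completes the proof of (i) and of the Theorem. ∎
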